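# Homoclinic chaos in the exact dynamics of pulsating test bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaos caused by the pulsations of an extended test body is usually detected by truncating the multipole expansion and evaluating a Melnikov integral. Here we dispense with both steps. For a class of central fields with a Coulomb core, a virial identity shows that the separatrices split at small angular momentum under every nonconstant periodic modulation, whatever its amplitude, frequency or waveform. We apply this to a ball of finite radius in the Yukawa potential. Its motion is integrable if its form factor is constant, and otherwise chaotic for all but finitely many angular momenta in an explicit range. For Kepler's potential with a Yukawa correction, we obtain chaotic and oscillatory orbits for all but a discrete set of angular momenta.

## I. Introduction

A body that rearranges its own mass can alter the orbit of its center of mass. Over long times, this may turn an integrable point-particle problem into a chaotic one.

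Vieira and Mosna [1] exhibited this effect in the quadrupole approximation for the Duffing, Yukawa and Kepler potentials. It was later studied numerically in dark matter halos [2] and extended to black hole spacetimes [3–6]. The analytical arguments in these works use Melnikov's method, as do earlier treatments of periodically perturbed Kepler problems [7–9]. They therefore require a sufficiently weak perturbation and an integral that does not vanish at the driving frequency. For the Yukawa potential, Ref. [1] checks the latter condition numerically, for a sinusoidal pulsation and a sample value of the screening parameter.

Here we give a criterion for chaos that has no small-amplitude assumption and no condition on the frequency or waveform. We show that, if the separatrices coincide at small angular momentum, an exact identity forces equality in Jensen's inequality, up to an error that can be made arbitrarily small. This is possible only for a static potential. Analyticity then carries the splitting to larger angular momenta.

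Specifically, we treat the Yukawa potential to all orders in the size of the ball. We find that *every* periodic pulsation that changes the form factor of the ball generates chaos, for radii up to one third of the screening length. The criterion also covers all finite sums of attractive Yukawa potentials in the quadrupole model of Ref. [1].

Finally, we add a Yukawa term to Kepler's potential and obtain, again exactly, chaos near the parabolic orbits.

## II. Dynamics of spherical bodies

### A. Balls of finite size

Consider a spherical test body with center $\mathbf z$, unit mass and unit charge. Its charge density $\rho(|\mathbf y|,t)\ge0$ is proportional to its mass density and is prescribed by an internal mechanism [1,10]. The torque vanishes, and the center moves in the potential

$$\mathcal V(\mathbf z,t)=\int\rho(|\mathbf y|,t)\,V(\mathbf z+\mathbf y)\,d^3y .$$

The quadrupole approximation is

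$$\mathcal V\simeq V+\tfrac12\mu(t)\nabla^2V,\qquad \mu=\tfrac13\int\rho\,|\mathbf y|^2d^3y. \tag{1}$$

The Yukawa potential $V=-ke^{-\lambda r}/r$ satisfies $\nabla^2V=\lambda^2V$ away from the origin. Its mean over a sphere of radius $y<|\mathbf z|$ about $\mathbf z$ is a regular radial solution of the same equation, and so equals $V(\mathbf z)\sinh(\lambda y)/(\lambda y)$. As long as the body does not cover the origin, we thus have exactly

$$\mathcal V=f(t)\,V,\qquad f(t)=\int\rho\,\frac{\sinh\lambda|\mathbf y|}{\lambda|\mathbf y|}\,d^3y . \tag{2}$$

The form factor $f=1+\lambda^2\mu/2+\cdots$ is familiar from tests of the inverse-square law [11].

### B. Radial motion

Let $\ell=L^2>0$, where $L$ is the conserved angular momentum. For central $V$, both (1) and (2) lead to

$$\ddot r=F(r,t)=\frac{\ell}{r^3}-U_r(r,t),\qquad U=V_0(r)+h(t)\,g(r), \tag{3}$$

with Hamiltonian $H=p^2/2+\ell/2r^2+U$. We take $V_0$ and $g$ real analytic on $r>0$ and vanishing at infinity. The function $h$ is continuous and $T$-periodic, with $h_-<h(t)<h_+$. Writing $U^\pm=V_0+h_\pm g$, we assume:

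**(H1)** The functions $g'$ and $(U^\pm)'$ are positive and have negative derivatives.

**(H2)** The limits $K_\pm=\lim_{r\to0}r^2(U^\pm)'$ are finite and positive.

**(H3)** $g^2/(g'\,|U^-|^{1/2})\to0$ as $r\to\infty$.

Let $W^\pm=\ell/2r^2+U^\pm$. Since $(U^-)'<U_r<(U^+)'$,

$$\tfrac12\dot r^2+W^-\ \text{increases and}\ \ \tfrac12\dot r^2+W^+\ \text{decreases while }\dot r<0. \tag{4}$$

## III. Homoclinic chaos due to pulsations of finite amplitude

We say that (3) *has separatrices* on $I=(0,\ell_1)$ if, for each $\ell\in I$, there are an outer zone $Z=[r_-,r_+]$, with $r_+\le\infty$, and a family of incoming solutions $r^{\rm in}(t;s)$, $s\in\mathbb R$, with the following properties. They will be verified in each application.

**(S1)** $F(r_-,t)<0$, and $F_r>0$ in $Z$. As $\ell\to0$ we have $r_-\to\infty$. For each $\delta>0$, $F_r>0$ on $[\delta,r_+]$ once $\ell$ is small enough.

**(S2)** The family is analytic in $(s,\ell)$, and $r^{\rm in}(t;s+T)=r^{\rm in}(t-T;s)$. Each solution stays in $Z$ until it first reaches $r_-$, at a time that depends continuously on $(s,\ell)$. As $t\to-\infty$, $r^{\rm in}=o(|t|)$ uniformly for bounded $s$, and $\xi=\partial_sr^{\rm in}$ tends to zero without vanishing identically.

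**(S3)** From $r_-$ to the first turning point,

$$2|U^-|-\epsilon_\ell\le \dot r^2+\ell/r^2\le2|U^+|+\epsilon_\ell , \tag{5}$$

where $\epsilon_\ell\to0$ as $\ell\to0$.

**(S4)** There is an outgoing family $r^{\rm out}$ with the time-reversed properties. The form $\omega=p\,dr-H\,dt$ is closed on the surface swept by each family. Its integral over a loop that winds once in $t$ mod $T$ is the same for the two surfaces.

Let $\Sigma$ be the set of points $(t\bmod T,r)$, with $p=0$, such that $F(r',t)>0$ for all $r'\le r$. We call $\ell$ *regular* if every incoming solution has a first turning point after reaching $r_-$, this point lies in $\Sigma$, and the same holds for the outgoing solutions in reversed time.

We call $\ell$ *chaotic* if there is an $n_0$ with the following property. For every bi-infinite sequence of integers $n_i\ge n_0$, some orbit makes successive close approaches to the center separated by $n_i$ periods, to the nearest integer. Restricting to two values of $n_i$ gives a compact invariant set of the stroboscopic map with positive topological entropy.

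**Criterion.** *Assume (H1)–(H3) and (S1)–(S4), and let $h$ be nonconstant. Then every sufficiently small $\ell$ is regular and chaotic. If all $\ell\in I$ are regular, the nonchaotic values have no accumulation point in $[0,\ell_1)$.*

The proof occupies Secs. III A–D. We begin with a graph property.

Let $r_0=r_-$ or, for small $\ell$, let $r_0$ be any radius in $[\delta,r_-]$. In the latter case (S1) gives $F<0$ on $[\delta,r_-]$. In either case, each incoming solution crosses $r_0$ with nonzero speed, at a time $\theta(s)$.

Before this time, $\ddot\xi=F_r\xi$ with $F_r>0$. Thus $\xi^2$ is convex and tends to zero at $-\infty$, so a zero of $\xi$ would force $\xi\equiv0$. It follows that $\theta'=-\xi/\dot r\ne0$. Since $\theta(s+T)=\theta(s)+T$, exactly one incoming solution crosses $r_0$ at each time.

Over these radii, the incoming and outgoing surfaces are therefore $C^1$, $T$-periodic graphs

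$$p=-b(r,t),\qquad p=a(r,t),\qquad a,b>0. \tag{6}$$

### A. From splitting to chaos

Let $\ell$ be regular. The flow is transverse to $\Sigma$, so the turning points form two embedded circles $\gamma^{\rm in},\gamma^{\rm out}\subset\Sigma$, each winding once in $t$.

Near a common point, the flow carries both curves to regular analytic arcs in a plane of constant $t$. Two such arcs either coincide locally or meet at an isolated point. Hence the circles are equal, or they have finitely many common points.

Suppose that they are not equal. On $\Sigma$ we have $\omega=-H\,dt$ and $H_r=-F<0$. If one circle lay on one side of the other, Green's theorem would give different values of $\oint\omega$, contrary to (S4). So they cross at an isolated intersection $z$.

We now construct the symbolic dynamics, following Moser [12] in the topological form of Papini and Zanolin [13].

Consider a solution that enters $Z$ at time $t_0$ with speed $0<v<a(r_-,t_0)$. Compare it with the outgoing solution that enters at the same time. Since $F_r>0$, the difference $r^{\rm out}-r$ is positive and convex while $r\in Z$, and so grows at least linearly. As $r^{\rm out}=o(t)$, the solution returns to $r_-$ at some time $t_1$, with speed $v'$. We have $v'>0$ because $F(r_-,t)<0$. Both $t_1$ and $v'$ depend continuously on $(t_0,v)$, and $t_1-t_0\to\infty$ uniformly as $v\uparrow a$.

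Next compare, backward in time, with the incoming solution that reaches $r_-$ at $t_1$. If $v'\ge b(r_-,t_1)$, convexity would give $r(t_0)\ge r^{\rm in}(t_0)>r_-$, which is false. Convexity then yields

$$0<b(r_-,t_1)-v'\le\frac{r^{\rm in}(t_0)}{t_1-t_0}\longrightarrow0\qquad(t_1-t_0\to\infty). \tag{7}$$

The flow therefore defines a continuous return map $\Psi$ from a one-sided neighborhood of $\gamma^{\rm out}$ into a one-sided neighborhood of $\gamma^{\rm in}$.

Choose continuous coordinates $(x,y)$ near $z$ with $\gamma^{\rm out}=\{x=0\}$ and $\gamma^{\rm in}=\{y=0\}$, so that these sides are $x>0$ and $y>0$. Let $\theta_0$ be the time at which the incoming solution through $z$ crosses $r_-$. For small $c<T/2$, the crossing times in $[\theta_0-c,\theta_0+c]$ parametrize an arc of $\gamma^{\rm in}$ inside the chart. Choose $\eta$ so small that the ends of this arc have $x<0$ and $x>\eta$. Set $Q=[0,\eta]^2$ and

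$$Q_n=\{q\in Q:\ x(q)>0,\ \Psi(q)\in Q,\ |t_1(q)-\theta_0-nT|\le c\}.$$

These sets are compact and disjoint.

Along any path in $Q$ from $x=\eta$ to $x=0$, the time $t_1$ starts below a fixed bound and tends to infinity. For every large $n$, it thus traverses the $n$th window. By (7), the image of that portion of the path follows the arc of $\gamma^{\rm in}$ with $0<y<\eta$. The path therefore contains a subpath in $Q_n$ whose image joins $x=0$ to $x=\eta$ inside $Q$.

By induction, every finite sequence of sets $Q_n$ with $n\ge n_0$ is visited by some orbit. Compactness gives the bi-infinite sequences. Thus **a regular $\ell$ with $\gamma^{\rm in}\ne\gamma^{\rm out}$ is chaotic.**

### B. Passage near the center

In this subsection and the next, $C$ denotes constants independent of $\ell$ and of the cutoffs $\delta$ and $X$. We first fix the cutoffs and then take $\ell$ small.

By (H2), $K(t)=\lim_{r\to0}r^2U_r$ is continuous and lies between $K_-$ and $K_+$. Choose $\tau,\delta_1>0$ so that

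$$|r^2U_r(r,t)-K(t')|\le K(t')/10\qquad\text{for } r\le\delta_1,\ |t-t'|\le\tau .$$

After decreasing $\delta_1$, Eq. (5) gives

$$K_-/r\le\dot r^2+\ell/r^2\le C/r\qquad(r\le\delta_1). \tag{8}$$

In particular $r\ge\ell/C$, and $\dot r^2\ge K_-/2r$ for $2\ell/K_-\le r\le\delta_1$.

Let an incoming solution cross $r=\delta\le\delta_1$ at time $t'$, and put $K=K(t')$. While it is falling and $t\le t'+\tau$,

$$\dot r^2\ge1.8K\Big(\frac1r-\frac1\delta\Big)-\frac{\ell}{r^2}.$$

For $\ell\le K_-\delta/36$, this is at least $K/2r$ on the interval $\ell/(1.2K)\le r\le2\ell/K_-$. The solution therefore reaches $\ell/(1.2K)$ within a time $C\delta^{3/2}$, with speed at most $C\ell^{-1/2}$.

Below this radius, $F\ge0.1K/r^2\ge\ell^{-2}/C$. So the solution turns, at a point of $\Sigma$, within a further time $C\ell^{3/2}$. For small $\delta_1$ the total time is less than $\tau$, which justifies the estimates.

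The outgoing solutions are treated by time reversal. Hence all small $\ell$ are regular. Along either leg, between $r=\delta$ and the turning point,

$$\int\frac{dt}{r}\le C\sqrt\delta,\qquad \int dt\le C\delta^{3/2}. \tag{9}$$

### C. A virial identity

Fix $\delta<\min(1,\delta_1)$ and $X>2$. Suppose that $\gamma^{\rm in}=\gamma^{\rm out}$ for some small $\ell$. We will obtain a contradiction.

The strategy of deriving rigidity from the equality case of an integral inequality goes back to Hopf [14] and Bialy [15]. The multiplier below is in the spirit of Morawetz [16].

Invariance of the graphs (6) means that, on $[\delta,X]$,

$$a_t+aa_r=F,\qquad -b_t+bb_r=F. \tag{10}$$

The moments

$$A_1=a+b,\qquad A_2=\tfrac12(a^2-b^2),\qquad A_3=\tfrac13(a^3+b^3)$$

consequently satisfy

$$\partial_tA_1+\partial_rA_2=0,\qquad \partial_tA_2+\partial_rA_3=FA_1. \tag{11}$$

Write $\langle\cdot\rangle$ for the average over one period. Let $\tilde h=h-\langle h\rangle$, and let $\nu$ be a periodic primitive of $\tilde h$.

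*The inner boundary.* Let $S^{\rm in}$ and $S^{\rm out}$ be primitives of $\omega$ on the two surfaces, with $t\in\mathbb R$. They can be chosen to agree on the common curve of turning points.

For an orbit that crosses $r=\delta$ inward at $t_-$ and outward at $t_+$, the difference $S^{\rm out}(\delta,t_+)-S^{\rm in}(\delta,t_-)$ is the integral of the Lagrangian. By (8), both the Lagrangian and $H$ are bounded in absolute value by $C/r$. Using (9) and $\partial_tS^{\rm in}=-H$, we obtain

$$|D(t)|\le C\sqrt\delta,\qquad D(t):=S^{\rm out}(\delta,t)-S^{\rm in}(\delta,t).$$

This holds for all $t$, since every time is the exit time $t_+$ of some orbit.

Now $\dot D=-A_2(\delta,t)$ is periodic and $D$ is bounded. Hence $D$ is periodic, and

$$\langle A_2(\delta,\cdot)\rangle=0,\qquad |\langle\nu A_2(\delta,\cdot)\rangle|=|\langle\tilde hD\rangle|\le C\sqrt\delta. \tag{12}$$

*Jensen's inequality.* By (11) and (12), $\langle A_2\rangle=0$ at all radii. We may thus define $w(r)>0$ by $w^2=\langle a^2\rangle=\langle b^2\rangle$. Equation (10) gives $ww'=\langle F\rangle<0$.

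Jensen's inequality gives $\langle A_1\rangle\le2w$. For the third moment, we use

$$u^3-w^3-\tfrac32w(u^2-w^2)=(u-w)^2(u+w/2)$$

to find

$$G(r):=\langle A_3\rangle-\tfrac23w^3=\frac13\sum_{u=a,b}\big\langle(u-w)^2(u+w/2)\big\rangle\ge0. \tag{13}$$

*The identity.* Averaging the second equation in (11), with $F=\langle F\rangle-\tilde hg'$, gives

$$G'=|\langle F\rangle|\,\big(2w-\langle A_1\rangle\big)-g'\langle\tilde hA_1\rangle .$$

Divide by $g'$ and integrate over $[\delta,X]$. The last term becomes a boundary term, because (11) implies $\langle\tilde hA_1\rangle=-\langle\nu\,\partial_tA_1\rangle=\partial_r\langle\nu A_2\rangle$. The result is

$$\int_\delta^X\left[\frac{|g''|}{g'^2}\,G+\frac{|\langle F\rangle|}{g'}\big(2w-\langle A_1\rangle\big)\right]dr=\left[\frac{G}{g'}+\langle\nu A_2\rangle\right]_\delta^X. \tag{14}$$

Both terms in the integrand are nonnegative. No expansion in $\tilde h$ has been made.

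*The outer boundary.* For small $\ell$, Eq. (5) places $a^2$, $b^2$ and $w^2$ at $r=X$ in an interval of length $C|g(X)|$. It also gives $w^2\ge|U^-(X)|$ there. Since $(u-w)^2(u+w/2)\le(u^2-w^2)^2/w$, we have

$$|A_2(X,t)|\le C|g(X)|,\qquad G(X)\le Cg(X)^2/|U^-(X)|^{1/2}.$$

The term $-G(\delta)/g'(\delta)$ in (14) is nonpositive and can be dropped. On $[1,2]$, the functions $a$, $b$, $w$ and $|g''|/g'^2$ lie between fixed positive constants. Equations (12)–(14) therefore give

$$\int_1^2\langle(a-w)^2\rangle\,dr\le C\left[\sqrt\delta+|g(X)|+\frac{g(X)^2}{g'(X)\,|U^-(X)|^{1/2}}\right]. \tag{15}$$

*The contradiction.* Subtracting from the first equation in (10) its own average, we get

$$\partial_t(a-w)+\tfrac12\partial_r(a^2-w^2)=-\tilde h\,g'.$$

Since $h$ is nonconstant, there is a smooth periodic $\varphi$ with $\langle\varphi\tilde h\rangle\ne0$. Multiply the last equation by $\varphi(t)\zeta(r)$, where $\zeta\ge0$ is a nonzero smooth function supported in $(1,2)$. Integration by parts and the Cauchy–Schwarz inequality give

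$$0<\langle\varphi\tilde h\rangle^2\le C\int_1^2\langle(a-w)^2\rangle\,dr. \tag{16}$$

By (H3), Eqs. (15) and (16) are incompatible once $\delta$ is small and $X$ is large. With these cutoffs fixed, we conclude that **$\gamma^{\rm in}\ne\gamma^{\rm out}$ for all sufficiently small $\ell$.**

### D. Continuation in the angular momentum

Suppose that all $\ell\in I$ are regular. The two embedded circles vary continuously with $\ell$, so the set $\mathcal C$ on which they coincide is closed in $I$.

Let $\ell_*\in I$ be an accumulation point of $\mathcal C$. Near a point of the common circle, carry both curves to a plane of constant $t$. There they are graphs over the same line, and their difference $d(x,\ell)$ is analytic in both variables. It vanishes identically in $x$ for all $\ell\in\mathcal C$ near $\ell_*$, and hence for all $\ell$ near $\ell_*$. Circles that share an arc are equal, by Sec. III A.

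The accumulation points of $\mathcal C$ thus form an open and closed subset of $I$. By Sec. III C this subset contains no small $\ell$, so it is empty. This proves the criterion.

### E. Screened Coulomb potentials

Let $U^\pm$ and $g$ be finite sums

$$U^\pm=-\sum_jc_j^\pm\frac{e^{-\lambda_jr}}r,\qquad g=-\sum_jd_j\frac{e^{-\lambda_jr}}r,\qquad c_j^\pm,\ d_j,\ \lambda_j>0 .$$

This includes (2), as well as (1) for any finite sum of attractive Yukawa potentials. Hypotheses (H1) and (H2) are immediate. With $\lambda_0=\min\lambda_j$, (H3) follows from $|g|\le g'/\lambda_0$ and $|g|\le C|U^-|$.

Put $\psi^\pm=r^3(U^\pm)'$. For $\ell<\max\psi^-$, let $r_\pm$ be the largest root of $\psi^\pm=\ell$. Then $r_-<r_+$ and $F(r_-,t)<0<F(r_+,t)$. Consider two conditions.

**(A)** $-(U^-)''>3\ell/r^4$ on $[r_-,r_+]$.

**(B)** There is an $r_0<r_-$ such that $\psi^+<\ell$ on $(0,r_0]$ and $W^-<W^-(r_-)$ on $[r_0,r_-)$.

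*Condition (A) holds for small $\ell$, even on $[\delta,r_+]$.* Indeed, $-(U^-)''\ge\kappa\,(U^+)'$ with $\kappa=\lambda_0\min_j(c_j^-/c_j^+)$. Take $r_*>3/\kappa$ so large that $\psi^+$ decreases beyond it. On $[r_*,r_+]$ we have $(U^+)'\ge\ell/r^3$, which gives the inequality. On $[\delta,r_*]$ it is clear for small $\ell$. Since $-U_{rr}>-(U^-)''$ and $r_-\to\infty$, (S1) holds on any interval $I$ on which (A) does.

*Condition (A) gives the separatrices.* The constants $r_-$ and $r_+$ are strict lower and upper solutions of (3). By the theorem on ordered lower and upper solutions [17], there is a $T$-periodic solution $r_{\rm per}$ strictly between them. As $F_r>0$ in $Z$, it is unique in $Z$ and hyperbolic, with positive multipliers. The roots $r_\pm$ are simple by (A), so they vary continuously, and $r_{\rm per}$ is analytic in $\ell$.

The stroboscopic map $P$ is analytic in $(r,p,\ell)$. Its unstable manifold therefore has a parametrization $z(u)$, analytic in $(u,\ell)$, with $P(z(u))=z(\beta u)$, where $\beta>1$ is the unstable multiplier [18]. Setting $u=\beta^{-s/T}$ on the branch $r<r_{\rm per}$ defines $r^{\rm in}$. The difference $r_{\rm per}-r^{\rm in}$ is positive, convex and increasing while $r^{\rm in}\in Z$. So the solution leaves $Z$ transversally at $r_-$, and (S2) follows.

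The stable manifold gives $r^{\rm out}$. Both loop integrals equal the action of $r_{\rm per}$, which is (S4).

For (S3), note that $W^+$ attains its maximum over $Z$ at $r_+$. Apply (4) to $W^-$ from the exit time. Apply it to $W^+$ from the last earlier zero of $\dot r$ or, if there is none, along a sequence $t\to-\infty$ with $\dot r\to0$. This gives

$$2\,[W^-(r_-)-W^-(r)]\le\dot r^2\le \ell/r_+^2-2W^+(r), \tag{17}$$

which implies (5) with $\epsilon_\ell=2|U^-(r_-)|+\ell/r_+^2$.

*Condition (B) gives regularity.* By (17), the solution passes $r_0$ with nonzero speed. Below $r_0$, $F$ has a positive lower bound, so the solution turns at a point of $\Sigma$.

If $K_+<2K_-$, then (B) holds for small $\ell$. Take $r_0=c\ell$ with $1/(2K_-)<c<1/K_+$. The first requirement follows from $\psi^+\le K_+r$. For the second, fix $\delta$ with $r|U^-|>1/(2c)$ on $(0,\delta]$. Then $W^-<0$ on $[c\ell,\delta]$, and $W^-$ increases on $[\delta,r_-]$ by concavity. Moreover, $W^-(r_-)>0$ once $\lambda_0r_->1$.

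Therefore:

*For every nonconstant $h$, all sufficiently small $\ell$ are chaotic. If $K_+<2K_-$, all but finitely many $\ell$ are chaotic in an interval $(0,\ell']$ that depends only on $U^\pm$, and not on the frequency or waveform of $h$.*

### F. Yukawa potential

We now make the range explicit for the exact equation (2). In units with $k=\lambda=1$, we have $\ell=\lambda L^2/k$, $V_0=0$, $g=-e^{-r}/r$ and $h=f$, with $0<f_-<f<f_+$.

Here $\psi^\pm=f_\pm\psi$, where $\psi=r(1+r)e^{-r}$. This function has a single maximum $\Lambda\simeq0.84$, at $r=(1+\sqrt5)/2$. Suppose that $f_+<2f_-$, and define

$$\sigma=\frac{2f_-}{f_+}-1\in(0,1),\qquad \ell_1=f_+\psi(\sigma)=2f_-\,\sigma e^{-\sigma}<\Lambda f_-. \tag{18}$$

We claim that (A) and (B) hold for all $\ell<\ell_1$.

For (B), let $r_c<\sigma$ be the smaller root of $f_+\psi=\ell$. Then

$$W^-(r_c)=\frac{e^{-r_c}}{r_c}\Big[\frac{f_+(1+r_c)}2-f_-\Big]<0<W^-(r_-).$$

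The only critical point of $W^-$ in $(0,r_-)$ is a minimum. So (B) holds with $r_0$ slightly below $r_c$.

Condition (A) reads $f_-\chi>\ell$ on $Z$, where

$$\chi=\tfrac13r(2+2r+r^2)e^{-r}=\tfrac13\Big(1+r+\frac1{1+r}\Big)\psi .$$

As $\chi$ has a single maximum, it suffices to check the endpoints. At $r_-$ we have $\chi-\psi=-r\psi'/3>0$. At $r_+$ it suffices that $1+r_+\ge3f_+/f_-$.

Put $y=1+\sigma\in(1,2)$ and $x=3f_+/f_-=6/y$. Since $\psi(r_+)<\psi(y-1)$ and $\psi$ decreases beyond its maximum, it is enough to show that

$$J(y):=\ln\frac{\psi(x-1)}{\psi(y-1)}\ge0 .$$

With $u=x+y\in(5,7)$, we find $yJ'=u-4-(u-2)/(7-u)$. This is negative, because $(u-4)(7-u)\le9/4<u-2$. Since $J(2)=\ln3-1>0$, the claim follows.

Conditions (A) and (B) depend only on $\ell/f_-$ and $f_+/f_-$. At $f_+=f_-$ they hold for every $\ell/f_-\in(0,\Lambda)$, with $r_0$ between the turning point of the homoclinic loop and the stable circular orbit. They persist under small changes of both parameters. By compactness and (18), they hold on any given interval $(0,cf_-]$, $c<\Lambda$, once $f_+/f_-$ is close enough to one.

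It remains to check that the ball does not cover the origin. At a turning point, (17) gives

$$\ell\,(1-r^2/r_+^2)\,e^{r}\le2f_+r .$$

For $0<r\le1$, the factor multiplying $\ell$ exceeds one, since $r_+^2>2.6$ and $e^r>1+r$. Also, $\ell/2f_+<1$. Every turning point thus has $r>\ell/2f_+$. The same bound holds along the chaotic orbits of Sec. III A when $Q$ is small.

If the radius of the ball never exceeds $R\le1/(3\lambda)$, then $1\le f\le3\sinh(1/3)<1.02$. Taking $f_-=0.999$ and $f_+=1.02$ in (18) gives $\ell_1>0.73$. We have proved the following.

**Yukawa potential.** *Let $f$ be continuous, positive, periodic and nonconstant.*

1. *For any amplitude, all sufficiently small $\ell$ are chaotic for Eq. (3).*
2. *If $f_+<2f_-$, all but finitely many $\ell\in(0,\ell']$ are chaotic, for each $\ell'$ below the value $\ell_1$ in (18). As $f_+/f_-\to1$, the range can be enlarged toward $(0,\Lambda f_-)$, the full range in which the static problem has a homoclinic loop.*
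3. *For a ball whose radius never exceeds $R\le1/(3\lambda)$, the exact motion is chaotic for all but finitely many $L$ with*
$$2.04\,\lambda R\le\lambda L^2/k\le0.73 .$$
*Along these chaotic orbits the ball never touches the center of force.*

If $f$ is constant, $H$ is conserved and the motion is integrable.

At very small $\ell$, a real ball would cover the origin, and (2) would fail. That regime is used only as the starting point of the analytic continuation, which is what makes statement 3 possible.

## IV. Yukawa corrections and the Kepler problem

Consider now

$$V=-\frac{k_0}r-k\,\frac{e^{-\lambda r}}r,\qquad k_0>0,\quad k\ne0 .$$

This is the usual model of a fifth force [11]. For $k<0$ it is also the Newtonian field of a point mass surrounded by a halo with density proportional to $e^{-\lambda r}/r$.

A ball feels the Kepler term as a point particle does. In units with $k_0=\lambda=1$, its exact motion is therefore given by (3) with

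$$V_0=-1/r,\qquad g=-e^{-r}/r,\qquad h=(k/k_0)f .$$

We assume $|h|<1/4$ and take $h_\pm=\pm1/4$. Then

$$\tfrac34<r^2(U^\pm)'<\tfrac54,\qquad -r^3(U^\pm)''>\tfrac32 .$$

Hypotheses (H1)–(H3) hold, and so does (S1), with $Z=[2\ell+1/\ell,\infty)$.

The separatrices are now asymptotic to infinity. Let $r_K(t)$ be the parabolic solution for the force $F_K=\ell/r^3-1/r^2$, given parametrically by

$$r_K=\tfrac12(\ell+u^2),\qquad t=\tfrac12\big(\ell u+u^3/3\big).$$

We seek $r^{\rm out}=r_K(t-s)+y(t)$, where

$$y(t)=\int_t^\infty(t'-t)\,\big[F(r_K+y,t')-F_K(r_K)\big]\,dt' . \tag{19}$$

Let $(s,\ell)$ range over a small complex neighborhood of a compact set of real values. For large real $t$, the Yukawa force along $r_K$ decays faster than any power, and $F_r=(4/9+o(1))\,t^{-2}$. In the norm $\sup_{t\ge t_0}t^2|y|$, with $t_0$ large, the right side of (19) therefore maps the unit ball to itself, with Lipschitz constant $2/27+o(1)$.

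Its fixed point is holomorphic in $(s,\ell)$. Uniqueness gives the shift relation in (S2). Cauchy's estimate gives $\partial_sr^{\rm out}=-\dot r_K+O(t^{-2})$, which is nonzero for large $t$ and tends to zero. Since $F<0$ in $Z$, each solution is monotone there and reaches $r_-$ transversally in backward time. This proves (S2), and time reversal gives the incoming family.

On both families, $H\to0$ uniformly as $r\to\infty$. Evaluating $\oint\omega$ at a fixed large radius shows that both loop integrals vanish, which is (S4). Applying (4) from infinity gives (5) with $\epsilon_\ell=0$.

Finally, (5) confines any turning point to $2\ell/5<r<2\ell/3$. For $r\le0.7\ell$, the force $F$ has a positive lower bound. Thus each solution turns, and every $\ell>0$ is regular.

Because $F<0$ in $Z$, an excursion of very long duration must reach a very large radius. Sequences with $n_i\to\infty$ therefore give oscillatory orbits, for which $\limsup r=\infty$ and $\liminf r<\infty$. In the original variables, we obtain:

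**Kepler–Yukawa potential.** *Let a ball of radius at most $R$ have a continuous, periodic, nonconstant form factor, with $|k|f<k_0/4$. Its exact motion is chaotic, and has oscillatory orbits, for all $L^2\ge\tfrac52k_0R$ outside a set with no finite accumulation point.*

## V. Discussion

We have shown that pulsation-induced chaos persists beyond both the quadrupole approximation and Melnikov's method. In the Yukawa and Kepler–Yukawa fields, and within the stated ranges, constancy of the form factor is necessary and sufficient for the absence of chaos on an interval of angular momenta. There are no exceptional frequencies or waveforms. The mechanism is the identity (14), in which the concavity of $g$ and the inward direction of the mean force make the two Jensen defects enter with the same sign.

The exact condition differs from the quadrupole one. Consider two concentric shells of equal mass and radii $R_1$ and $R_2$. Here $\mu$ is linear in $(R_1^2,R_2^2)$, whereas $f$ is strictly convex. The shells can thus pulsate with $f$ fixed and $\mu$ varying. The exact motion is then integrable, although the quadrupole model is chaotic. They can also pulsate with $\mu$ fixed and $f$ varying, which produces chaos that the quadrupole model misses.

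We have not determined whether any exceptional angular momenta actually occur, or whether the chaotic orbits fill a set of positive area. The Duffing and nonspherical examples of Ref. [1] fall outside hypotheses (H1)–(H3) and are not addressed here. It would be of interest to find a counterpart of (14) for pulsating bodies around black holes.
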